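\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title[Jackson's inequality for derivatives of even order]
{The sharp constant in Jackson's inequality for derivatives of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Jackson's inequality, sharp constant, Favard constant,
modulus of continuity, play operator}
\subjclass[2020]{41A17, 41A44, 42A10}

\begin{abstract}
Jackson's inequality bounds the error $E_n(f)$ of best uniform approximation
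by trigonometric polynomials of degree less than $n$ by a multiple of
$n^{-r}\omega(f^{(r)},\pi/n)$. The best constant was found by Korneichuk for
$r=0$, by Zhuk for $r=1$, and by Ligun, in 1973, for all odd $r$. We settle the
remaining case: for every even $r\geq 2$ and every $n$, the best constant is
$K_r/2$, where $K_r$ is the Favard constant. In contrast with odd orders, no
linear method of approximation gives this constant. We also show that the step
$\pi/n$ is not optimal for large $r$ of either parity: the optimal step is
$\gamma_r/n$, where $\gamma_r\to 2\pi/3$.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{intro}

The basic direct theorem of approximation theory, due to D.~Jackson, states that
for every integer $r\geq 0$ there is a constant $c$ such that
\begin{equation}\label{jackson}
E_n(f)\leq \frac{c}{n^r}\,\omega\Big(f^{(r)},\frac{\pi}{n}\Big)
\quad\text{for all } f\in C^r \text{ and } n\in\N .
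\end{equation}
In this formula, $C^r$ is the space of real $2\pi$-periodic functions with $r$
continuous derivatives, and $E_n(f)$ is the distance, in the uniform norm
$\|\cdot\|$, from $f$ to the space $\TT_{n-1}$ of trigonometric polynomials of
degree less than $n$. As usual, we write $C=C^0$ and
\[
\omega(g,\delta)=\sup_{|x-y|\leq\delta}|g(x)-g(y)| .
\]

The first sharp result of this kind involves the norm of the derivative rather
than its modulus of continuity. In 1937, Favard \cite{favard} and Akhiezer and
Krein \cite{AK} proved that, for $r\geq 1$,
\begin{equation}\label{favard}
E_n(f)\leq \frac{K_r}{n^r}\,\|f^{(r)}\|,\qquad\text{where}\quad
K_r=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}},
\end{equation}
and that $K_r$ cannot be decreased for any $n$. Since
$\omega(g,\delta)\leq 2\|g\|$, the constant in \eqref{jackson} is at least $K_r/2$.

In 1962, Korneichuk \cite{korn62} showed that for $r=0$ the best constant in
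\eqref{jackson} is $1$. As $K_0=1$, this is twice the value suggested by
\eqref{favard}. Odd orders behave differently, as was discovered by Zhuk
\cite{zhuk} for $r=1$, and by Ligun \cite{ligun} in general.

\begin{theorem}[Zhuk, Ligun]\label{ligun}
If $r$ is odd, then the best constant in \eqref{jackson} is $K_r/2$.
It is attained by a linear method of approximation.
\end{theorem}

This theorem has been extended to entire functions of exponential type and to
wide classes of convolutions (see \cite{vinogradov} and the references therein).
An account of sharp Jackson inequalities can be found in \cite[Chapter 6]{book}.

What happens when $r$ is even? Korneichuk's theorem on the classes $W^rH^\omega$
(see \cite[Chapter 7]{book}) gives \eqref{jackson} with $c=K_r/2$, provided that
the modulus of continuity is replaced by its least concave majorant. This
replacement may cost a factor of $2$. To the best of our knowledge, the sharp
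constant in \eqref{jackson} itself has remained unknown for every even $r\geq 2$.
Our main result determines it.

\begin{theorem}\label{main}
Suppose $r\geq 2$ is even. Then, for every $n\in\N$ and $f\in C^r$,
\[
E_n(f)\leq \frac{K_r}{2n^r}\,\omega\Big(f^{(r)},\frac{\pi}{n}\Big).
\]
The constant $K_r/2$ cannot be decreased for any $n$.
\end{theorem}

For instance, $E_n(f)\leq \frac{\pi^2}{16n^2}\,\omega(f'',\pi/n)$. Together with
the results quoted above, this gives the best constant in \eqref{jackson} for
all $r$.

The approximation we construct is nonlinear, and has to be so. We follow the
principle of intermediate approximation used in \cite{korn62}: the function
$f^{(r)}$ is split into a bounded part and a smoother one. Here the splitting is
produced by the play operator, which is familiar from the theory of hysteresis
\cite{KP}. Its useful feature is that the sizes of the two parts satisfy a
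joint pointwise estimate.

In Section~\ref{criterion_section} we use this splitting to reduce inequalities
of Jackson type to a pointwise comparison of two kernels. The comparison is
verified in Section~\ref{even_section}, where we prove Theorem~\ref{main} and
obtain its analogues for conjugate functions and for approximation on the line.
Section~\ref{linear_section} shows that linear methods give a strictly larger
constant. In Section~\ref{step_section} we determine how far the step $\pi/n$
can be reduced as $r\to\infty$. This improves Theorem~\ref{ligun} as well, for
large $r$.

\section{A criterion for Jackson's inequality}\label{criterion_section}

For $\Phi\in L_1(\R)$ we write $\widehat\Phi(\xi)=\int_\R\Phi(t)e^{-i\xi t}\,dt$
and $\|\Phi\|_1=\int_\R|\Phi|$. The Fourier coefficients of a periodic function
are $c_k(g)=\frac1{2\pi}\int_{-\pi}^{\pi}g(x)e^{-ikx}\,dx$.

\begin{definition}\label{admissible}
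Let $h>0$. A real function $\Phi\in L_1(\R)$ is called {\it $h$-admissible} if
there is a real function $\Theta\in L_1(\R)$ such that:
\begin{itemize}
\item[$(i)$] $i\xi\,\widehat\Theta(\xi)=\cos(h\xi/2)\,\widehat\Phi(\xi)$
whenever $|\xi|\geq 1$.
\item[$(ii)$] $\displaystyle|\Theta(y)|\leq\frac12\int_{y-h/2}^{y+h/2}|\Phi(t)|\,dt$
for every $y\in\R$.
\end{itemize}
\end{definition}

\begin{theorem}\label{criterion}
Suppose $\Phi$ is $h$-admissible, $n\in\N$, and $f,g\in C$ satisfy
$c_k(f)=\widehat\Phi(k/n)\,c_k(g)$ for $|k|\geq n$. Then
\[
E_n(f)\leq\frac12\,\|\Phi\|_1\,\omega\Big(g,\frac hn\Big).
\]
\end{theorem}

The proof rests on the following decomposition.

\begin{lemma}\label{play}
Suppose $g$ is a real trigonometric polynomial, $\delta>0$, and
$\omega(g,\delta)\leq2\rho$. Then there is a $2\pi$-periodic Lipschitz function
$m$ such that, for all $x\in\R$,
\begin{equation}\label{joint}
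\Big|g(x)-\frac{m(x-\delta/2)+m(x+\delta/2)}{2}\Big|
+\frac12\int_{x-\delta/2}^{x+\delta/2}|m'(s)|\,ds\leq\rho .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is constant, take $m=g$. Otherwise, choose
$x_0<x_1<\dots<x_N=x_0+2\pi$ so that $g(x_0)=\max g$, and $g$ is strictly monotone
on each $[x_j,x_{j+1}]$. Set $p(x_0)=g(x_0)-\rho$, and define successively, for
$x\in[x_j,x_{j+1}]$,
\[
p(x)=\begin{cases}
\max\{p(x_j),\,g(x)-\rho\}&\text{if $g$ increases on }[x_j,x_{j+1}],\\
\min\{p(x_j),\,g(x)+\rho\}&\text{if $g$ decreases on }[x_j,x_{j+1}].
\end{cases}
\]
(The function $p$ is the output of the play operator with input $g$.) By
induction on $j$,
\begin{equation}\label{tube}
g-\rho\leq p\leq g+\rho\qquad\text{and}\qquad p\leq\max g-\rho .
\end{equation}
Hence $p(x_N)=p(x_0)$, and $p$ extends to a $2\pi$-periodic Lipschitz function.
Each period splits into finitely many closed intervals of three kinds: {\it rising}
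ones, where $p=g-\rho$ is strictly increasing; {\it falling} ones, where
$p=g+\rho$ is strictly decreasing; and those where $p$ is constant.

Fix $x$, and let $J=[x,x+\delta]$. We claim that $p$ is monotone on $J$. If not,
there are points $a\leq b$ in the interior of $J$ such that $p$ is constant on
$[a,b]$, and either falls just before $a$ and rises just after $b$, or vice versa.
In the first case, any $s\in J$ slightly larger than $b$ satisfies
\[
g(s)-g(a)=\big(p(s)+\rho\big)-\big(p(a)-\rho\big)>2\rho ,
\]
contrary to $\omega(g,\delta)\leq2\rho$. The second case is symmetric.

Next we show that
\begin{equation}\label{ahead}
|g(x)-p(x+\delta)|\leq\rho .
\end{equation}
If $p(x+\delta)=p(x)$, this follows from \eqref{tube}. Suppose
$p(x+\delta)>p(x)$. Then $p(x+\delta)\geq g(x)-\rho$ by \eqref{tube}. Moreover,
$p(x+\delta)=p(s)$ for some $s\in J$ belonging to a rising interval, so that
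$p(x+\delta)=g(s)-\rho\leq g(x)+\rho$. The case $p(x+\delta)<p(x)$ is again
symmetric.

Put $A=p(x)$ and $B=p(x+\delta)$. By monotonicity, $\int_J|p'|=|A-B|$. By
\eqref{tube} and \eqref{ahead},
\[
\Big|g(x)-\frac{A+B}2\Big|+\frac{|A-B|}2=\max\{|g(x)-A|,|g(x)-B|\}\leq\rho .
\]
Thus $m(s)=p(s+\delta/2)$ satisfies \eqref{joint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The function $f$ differs from
\[
F(x)=\int_\R\Phi(t)\,g(x-t/n)\,dt
\]
by an element of $\TT_{n-1}$, so it suffices to estimate $E_n(F)$. The Fej\'er
means of $g$ converge to $g$ uniformly, and their moduli of continuity do not
exceed that of $g$. We may therefore assume that $g$ is a trigonometric polynomial.

Apply Lemma~\ref{play} with $\delta=h/n$ and $\rho=\omega(g,\delta)/2$, and set
\[
u(x)=g(x)-\frac{m(x-\delta/2)+m(x+\delta/2)}2,\qquad
v(x)=\frac12\int_{x-\delta/2}^{x+\delta/2}|m'(s)|\,ds .
\]
Then $|u|+v\leq\rho$. Consider the continuous periodic function
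\[
R(x)=\int_\R\Phi(t)\,u(x-t/n)\,dt+\frac1n\int_\R\Theta(y)\,m'(x-y/n)\,dy .
\]
For $|k|\geq n$, condition $(i)$ gives
\begin{align*}
c_k(R)&=\widehat\Phi\Big(\frac kn\Big)
\Big(c_k(g)-\cos\frac{kh}{2n}\,c_k(m)\Big)
+\frac{ik}{n}\,\widehat\Theta\Big(\frac kn\Big)c_k(m)\\
&=\widehat\Phi\Big(\frac kn\Big)c_k(g)=c_k(F).
\end{align*}
Hence $F-R\in\TT_{n-1}$, and $E_n(F)\leq\|R\|$. By $(ii)$ and Fubini's Theorem,
\begin{align*}
\frac1n\int_\R|\Theta(y)|\,|m'(x-y/n)|\,dy
&\leq\int_\R|\Phi(t)|\,\frac1{2n}\int_{t-h/2}^{t+h/2}|m'(x-y/n)|\,dy\,dt\\
&=\int_\R|\Phi(t)|\,v(x-t/n)\,dt .
\end{align*}
Consequently,
\[
|R(x)|\leq\int_\R|\Phi(t)|\,(|u|+v)(x-t/n)\,dt\leq\rho\,\|\Phi\|_1 .\qedhere
\]
\end{proof}

\section{Derivatives of even order}\label{even_section}

We prove a statement slightly more general than Theorem~\ref{main}. For a real
number $r\geq2$ and $g\in C$, let
\[
I_rg(x)=\sum_{k\neq0}\frac{c_k(g)}{|k|^{r}}\,e^{ikx},\qquad
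M_r=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{(2j+1)^{r+1}} .
\]

\begin{theorem}\label{riesz}
For every real $r\geq2$, $n\in\N$, and $g\in C$,
\[
E_n(I_rg)\leq\frac{M_r}{2n^r}\,\omega\Big(g,\frac\pi n\Big).
\]
The constant $M_r/2$ cannot be decreased for any $n$.
\end{theorem}

We shall apply Theorem~\ref{criterion} to the error kernel of best $L_1$
approximation by functions of exponential type. Kernels of this sort go back to
Krein \cite{krein} and Sz.-Nagy \cite{nagy}, and it is a standard device to build
them from the Poisson kernels
\[
P_\lambda(t)=\frac1\pi\,\frac{\lambda}{\lambda^2+t^2},\qquad
\widehat{P_\lambda}(\xi)=e^{-\lambda|\xi|}\qquad(\lambda>0)
\]
(cf.~\cite{vinogradov}). Their admissibility comes from the next lemma.

\begin{lemma}\label{poisson}
For every $\lambda>0$ and $y\in\R$,
\[
|\sin y|\int_{y-\pi/2}^{y+\pi/2}P_\lambda(t)\,dt
\leq2\int_{y-\pi/2}^{y+\pi/2}P_\lambda(t)\,|\cos t|\,dt .
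\]
\end{lemma}

\begin{proof}
The interval $J=[y-\pi/2,y+\pi/2]$ contains a zero $z$ of the cosine. Let
$d\in[0,\pi/2]$ be the distance from $z$ to the nearer endpoint of $J$. Since
$|\cos t|=|\sin y|$ at both endpoints, we have $|\sin y|=\sin d$, and we may assume
that $d>0$. If $t\in J\setminus[z-d,z+d]$, then $d\leq|t-z|\leq\pi-d$, hence
$|\cos t|=\sin|t-z|\geq\sin d$. It is therefore enough to show that
\begin{equation}\label{core}
\int_0^dQ(s)\,(2\sin s-\sin d)\,ds\geq0,
\end{equation}
where $Q(s)=P_\lambda(z+s)+P_\lambda(z-s)$.

Let $A=\lambda^2+z^2$, and note that $A>\pi^2/4>2$. As
$\lambda^2+(z\pm s)^2=A+s^2\pm2zs$,
\[
\frac{Q(s)}{\cos s}=\frac{2\lambda}{\pi}\cdot\frac1{(A+s^2)\cos s}\cdot
\bigg(1-\Big(\frac{2zs}{A+s^2}\Big)^2\bigg)^{-1}.
\]
Both non-constant factors are positive and increasing on $[0,\pi/2)$. For the
first one, observe that
\[
\big((A+s^2)\cos s\big)'=2s\cos s-(A+s^2)\sin s\leq2(s\cos s-\sin s)\leq0 .
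\]
For the second one, observe that $s/(A+s^2)$ increases on $[0,\sqrt A]$, and that
$\sqrt A>\pi/2$.

Now consider $\kappa(s)=(2\sin s-\sin d)\cos s$. This function has zero integral
over $[0,d]$, and changes its sign there only once, from negative to positive, at
some $s_0\in(0,d)$. Thus the left hand side of \eqref{core} equals
\[
\int_0^d\Big(\frac{Q(s)}{\cos s}-\frac{Q(s_0)}{\cos s_0}\Big)\kappa(s)\,ds ,
\]
and the integrand is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
Define
\[
w(t)=\frac1{\Gamma(r)}\int_0^\infty P_\lambda(t)\,
\frac{\lambda^{r-1}}{\cosh\lambda}\,d\lambda,\qquad \Phi(t)=w(t)\cos t .
\]
The function $w$ is positive and integrable. It is also continuous, since
$P_\lambda\leq1/(\pi\lambda)$. For $|\xi|\geq1$, the Fourier transform of
$P_\lambda(t)\cos t$ equals
\[
\tfrac12\big(e^{-\lambda|\xi-1|}+e^{-\lambda|\xi+1|}\big)
=e^{-\lambda|\xi|}\cosh\lambda .
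\]
Integrating in $\lambda$, we obtain
\begin{equation}\label{symbol}
\widehat\Phi(\xi)=|\xi|^{-r}\qquad(|\xi|\geq1).
\end{equation}
Furthermore, $|\Phi(t)|=\Phi(t)\sgn\cos t$, and the series
\begin{equation}\label{square}
\sgn\cos t=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\cos(2j+1)t
\end{equation}
converges boundedly. Termwise integration yields $\|\Phi\|_1=M_r$.

We show that $\Phi$ is $\pi$-admissible. Let $\Psi(t)=t\,\Phi(t)/r$, and
\[
\Theta(y)=\frac{\Psi(y+\pi/2)+\Psi(y-\pi/2)}2 .
\]
In terms of $W(t)=t\,w(t)$, we have
\[
\Theta(y)=-\frac{\sin y}{2r}\,\big(W(y+\pi/2)-W(y-\pi/2)\big).
\]
Since
\[
\big|(tP_\lambda(t))'\big|
=P_\lambda(t)\,\frac{|\lambda^2-t^2|}{\lambda^2+t^2}\leq P_\lambda(t),
\]
the inequality $|W(b)-W(a)|\leq\int_a^bw$ holds whenever $a<b$. Combining it with
Lemma~\ref{poisson}, integrated in $\lambda$, we get
\[
|\Theta(y)|\leq\frac{|\sin y|}{2r}\int_{y-\pi/2}^{y+\pi/2}w(t)\,dt
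\leq\frac1r\int_{y-\pi/2}^{y+\pi/2}|\Phi(t)|\,dt .
\]
As $r\geq2$, this proves condition $(ii)$ of Definition~\ref{admissible}, and shows
that $\Theta\in L_1(\R)$.

To verify $(i)$, view $\Psi$ as a tempered distribution. Then
$\widehat\Psi=\frac ir(\widehat\Phi)'$ and
$\widehat\Theta=\cos(\pi\xi/2)\,\widehat\Psi$. By \eqref{symbol}, on the open set
$\{|\xi|>1\}$ we have
\[
i\xi\,\widehat\Psi(\xi)=-\frac\xi r\,\frac{d}{d\xi}|\xi|^{-r}=\widehat\Phi(\xi).
\]
So $(i)$ holds for $|\xi|>1$. Since $\widehat\Theta$ and $\widehat\Phi$ are
continuous, it holds for $|\xi|=1$ too. Theorem~\ref{criterion}, applied to
$f=n^rI_rg$, now gives the desired inequality.

It remains to prove sharpness. Let $g_N$ be the Fej\'er means of the function
$\sgn\cos nx$. Then $\omega(g_N,\pi/n)\leq2$, and
$I_rg_N(x+\pi/n)=-I_rg_N(x)$. Hence $I_rg_N$ attains its norm with alternating
signs at $2n$ points of a period, and $E_n(I_rg_N)=\|I_rg_N\|\geq I_rg_N(0)$.
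By \eqref{square}, $I_rg_N(0)\to M_rn^{-r}$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r$ is even, then $M_r=K_r$, and $I_rf^{(r)}=(-1)^{r/2}(f-c_0(f))$. Thus the
inequality is a particular case of Theorem~\ref{riesz}. So is its sharpness,
because every $g\in C$ differs by a constant from the $r$-th derivative of a
function in $C^r$.
\end{proof}

For odd $r$, the function $I_rf^{(r)}$ coincides, up to sign, with the
trigonometric conjugate $\widetilde f$ of $f$. This gives:

\begin{corollary}\label{conjugate}
If $r\geq3$ is odd, $n\in\N$, and $f\in C^r$, then
\[
E_n(\widetilde f\,)\leq\frac{M_r}{2n^r}\,\omega\Big(f^{(r)},\frac\pi n\Big),
\]
and the constant is sharp.
\end{corollary}

No other subspace of the same dimension does better than $\TT_{n-1}$ in
Theorem~\ref{main}. Below, $d_N$ denotes the Kolmogorov $N$-width in $C$.

\begin{corollary}\label{widths}
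Suppose $r\geq2$ is even, and
$\mathcal W=\{f\in C^r:\omega(f^{(r)},\pi/n)\leq1\}$. Then
$d_{2n-1}(\mathcal W)=d_{2n}(\mathcal W)=K_r/(2n^r)$.
\end{corollary}

\begin{proof}
The upper estimate follows from Theorem~\ref{main}. By a theorem of Tikhomirov
(see \cite[Chapter 8]{book}), the set $\mathcal B=\{f\in C^r:\|f^{(r)}\|\leq1\}$
satisfies $d_{2n}(\mathcal B)=K_rn^{-r}$. The lower estimate follows, as
$\frac12\mathcal B\subset\mathcal W$.
\end{proof}

Because the constant does not depend on $n$, we can also pass to the line.

\begin{corollary}\label{line}
Suppose $r\geq2$ is even, $\sigma>0$, and $f:\R\to\R$ has a uniformly continuous
$r$-th derivative. Then there is an entire function $G$ of exponential type at
most $\sigma$ such that
\[
\sup_{x\in\R}|f(x)-G(x)|\leq\frac{K_r}{2\sigma^r}\,
\omega\Big(f^{(r)},\frac\pi\sigma\Big).
\]
\end{corollary}

\begin{proof}
We may take $\sigma=1$. Write $g=f^{(r)}$ and $\eta=\omega(g,\pi)$. For $N\in\N$,
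let $g_N$ be the $4\pi N$-periodic function which equals $g$ on $[-\pi N,\pi N]$,
and is symmetric about the points $\pm\pi N$. It is the composition of $g$ with a
$1$-Lipschitz map, hence $\omega(g_N,\pi)\leq\eta$. In particular,
$|g_N(x)|\leq|g(0)|+(1+|x|/\pi)\eta$. Therefore $f$ has polynomial growth, and
$g_N\to g$ as tempered distributions.

Subtract from $g_N$ its mean value, take a periodic $r$-th primitive, and apply
Theorem~\ref{main} (after rescaling, with $n=2N$). We obtain a function $R_N$ such
that $\|R_N\|\leq K_r\eta/2$, and $g_N-R_N^{(r)}$ is a trigonometric sum with
frequencies in $(-1,1)$. A subsequence of $(R_N)$ converges weak$^*$ in
$L_\infty(\R)$ to some $R$, with $\|R\|_{L_\infty}\leq K_r\eta/2$. The Fourier
transform of $(f-R)^{(r)}$ is supported in $[-1,1]$, hence so is that of $f-R$. By
the Paley--Wiener--Schwartz Theorem, $f-R$ agrees almost everywhere with an entire
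function $G$ of exponential type at most $1$. As $f-G$ is continuous, the estimate
holds at every point.
\end{proof}

\section{A comparison with linear methods}\label{linear_section}

The second assertion of Theorem~\ref{ligun} has no counterpart for even orders,
even if the step of the modulus is increased. Consider the Bernoulli kernel
\[
B_r(t)=\frac1\pi\sum_{k=1}^\infty\frac{\cos kt}{k^r} .
\]

\begin{theorem}\label{linear}
Suppose $r\geq2$ is even, $n\in\N$, $\delta>0$, and a linear operator
$U:C^r\to\TT_{n-1}$ satisfies $\|f-Uf\|\leq c\,n^{-r}\omega(f^{(r)},\delta)$ for
every $f\in C^r$. Then
\[
c\geq\frac12\int_{-\pi}^\pi|B_r(t)|\,dt>\frac{K_r}2 .
\]
\end{theorem}

\begin{proof}
We use the classical device of averaging over the translations
$\tau_sf=f(\cdot+s)$. The hypothesis implies that $U$ is bounded on $C^r$. Extend
it to complex-valued functions by linearity, and set
\[
Vf=\frac1{2\pi}\int_{-\pi}^\pi\tau_{-s}U\tau_sf\,ds .
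\]
Then $V$ satisfies the same hypothesis as $U$, and
$c_k(Vf)=c_k(f)\,c_k(Ue^{ikx})$. If $f$ has period $2\pi/n$ and mean zero, then
$c_k(f)=0$ for $|k|<n$. Hence $Vf=0$, and
$\|f\|\leq c\,n^{-r}\omega(f^{(r)},\delta)$.

Apply this to $f(x)=n^{-r}(I_r\varphi)(nx)$, where $\varphi\in C$ and
$\|\varphi\|\leq1/2$. Since $f^{(r)}(x)=\pm(\varphi(nx)-c_0(\varphi))$, we have
$\omega(f^{(r)},\delta)\leq1$, and therefore
\[
c\geq|I_r\varphi(0)|=\Big|\int_{-\pi}^\pi B_r(t)\varphi(t)\,dt\Big| .
\]
Taking the supremum over $\varphi$, we obtain the first inequality.

By \eqref{square}, $\int_{-\pi}^\pi B_r(t)\sgn\cos t\,dt=K_r$. On the other hand,
\[
B_r(\pi/2)=\frac1\pi\sum_{j=1}^\infty\frac{(-1)^j}{(2j)^r}<0 .
\]
Thus $B_r$ and the cosine have opposite signs on an interval to the left of
$\pi/2$, which implies $\int_{-\pi}^\pi|B_r|>K_r$.
\end{proof}

\begin{remark}
For $r=2$, the lower bound in Theorem~\ref{linear} equals
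$\pi^2/(9\sqrt3)=0.633\ldots$, while $K_2/2=\pi^2/16=0.616\ldots$.
\end{remark}

\section{Reducing the step of the modulus}\label{step_section}

By the sharpness of \eqref{favard}, no choice of the step can bring the constant
in Jackson's inequality below $K_r/2$. One may ask for the smallest step which
still gives this constant. In $L_2$, the corresponding question goes back to
Chernykh (see \cite{AC}).

\begin{definition}
For $r\in\N$, let $\gamma_r$ be the infimum of all $h>0$ such that
\begin{equation}\label{step}
E_n(f)\leq\frac{K_r}{2n^r}\,\omega\Big(f^{(r)},\frac hn\Big)
\quad\text{for all }f\in C^r\text{ and }n\in\N .
\end{equation}
\end{definition}

Theorems~\ref{ligun} and~\ref{main} show that $\gamma_r\leq\pi$ for every $r$.

\begin{theorem}\label{optimal}
We have $\lim_{r\to\infty}\gamma_r=2\pi/3$.
\end{theorem}

Here we need kernels of both parities. For an integer $r\geq3$, let
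\[
w_r(t)=\frac1{\Gamma(r)}\int_0^\infty P_\lambda(t)\,
\frac{2\lambda^{r-1}}{e^\lambda+(-1)^re^{-\lambda}}\,d\lambda,\qquad
\Phi_r(t)=w_r(t)\cos\Big(t-\frac{r\pi}2\Big).
\]
As before, $w_r$ is positive, continuous, and integrable.

\begin{lemma}\label{kernels}
The functions defined above have the following properties:
\begin{itemize}
\item[$(a)$] $\widehat{\Phi_r}(\xi)=(i\xi)^{-r}$ for $|\xi|\geq1$, and
$\|\Phi_r\|_1=K_r$.
\item[$(b)$] As $r\to\infty$, both $w_r(t)/P_r(y)$ and $w_{r+1}(t)/P_r(y)$ tend
to $2$, uniformly over all $t,y\in\R$ with $|t-y|\leq\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ For $\xi\geq1$, the Fourier transform of $P_\lambda(t)\cos(t-r\pi/2)$ equals
\[
\tfrac12\big(i^{-r}e^{-\lambda(\xi-1)}+i^re^{-\lambda(\xi+1)}\big)
=i^{-r}e^{-\lambda\xi}\,\frac{e^\lambda+(-1)^re^{-\lambda}}2 .
\]
This gives $\widehat{\Phi_r}(\xi)=(i\xi)^{-r}$ for $\xi\geq1$, and also for
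$\xi\leq-1$, since $\Phi_r$ is real. Consequently,
\[
\int_\R\Phi_r(t)\cos\big((2j+1)(t-r\pi/2)\big)\,dt=\frac{(-1)^{jr}}{(2j+1)^r},
\]
and \eqref{square} yields $\|\Phi_r\|_1=K_r$.

$(b)$ Let $\Lambda$ be a random variable with density
$\lambda^{r-1}e^{-\lambda}/\Gamma(r)$ on $(0,\infty)$, and put
$Z=\max\{\Lambda/r,r/\Lambda\}$. For every $t$, the ratio $P_\lambda(t)/P_r(t)$
lies between $\lambda/r$ and $r/\lambda$. Moreover,
$(1\pm e^{-2\lambda})^{-1}$ lies between $(1+1/\lambda)^{-1}$ and $1+1/\lambda$.
Writing $Y=Z(1+1/\Lambda)$, we obtain
\[
\mathbb E\,Y^{-1}\leq\frac{w_r(t)}{2P_r(t)}\leq\mathbb E\,Y\qquad(t\in\R).
\]
The variable $\Lambda/r$ has mean $1$ and variance $1/r$, so $Y\to1$ in
probability. Since $\mathbb E\,\Lambda^s=\Gamma(r+s)/\Gamma(r)\sim r^s$ for every
fixed real $s$, the second moments of $Y$ remain bounded as $r\to\infty$. Also,
$Y\geq1$. Hence both expectations above tend to $1$, and $w_r/P_r\to2$ uniformly
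on $\R$. To finish, note that $P_{r+1}/P_r\to1$ uniformly, and that
$|(\log P_r)'|\leq1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
First fix $h\in(2\pi/3,\pi]$, and let
\[
\Theta_r(y)=\frac{\Phi_{r+1}(y+h/2)+\Phi_{r+1}(y-h/2)}2 .
\]
By Lemma~\ref{kernels}$(a)$, the pair $(\Phi_r,\Theta_r)$ satisfies condition
$(i)$ of Definition~\ref{admissible}. By Lemma~\ref{kernels}$(b)$,
\[
\Theta_r(y)=2P_r(y)\Big(\cos\frac h2\,\cos\Big(y-\frac{(r+1)\pi}2\Big)+o(1)\Big)
\]
as $r\to\infty$, uniformly in $y$. The integral of $|\cos t|$ over an interval of
length $h$ is smallest when the interval is centered at a zero of the cosine, and
then it equals $2(1-\cos(h/2))$. Thus, again uniformly in $y$,
\[
\frac12\int_{y-h/2}^{y+h/2}|\Phi_r(t)|\,dt
\geq2P_r(y)\Big(1-\cos\frac h2+o(1)\Big).
\]
Since $0\leq\cos(h/2)<1/2$, condition $(ii)$ holds for all large $r$. For such
$r$, Theorem~\ref{criterion}, applied to the functions $n^rf$ and $f^{(r)}$, gives
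\eqref{step}. Therefore $\limsup_r\gamma_r\leq2\pi/3$.

Now fix $h\in(0,2\pi/3)$, let $b=(\pi-h)/2$, and pick $a\in(\pi/6,b)$. Let $g$ be
the even function with $g(x+\pi)=-g(x)$ which equals $1$ on $[0,a]$, equals $0$ on
$[b,\pi/2]$, and is affine on $[a,b]$. Points at which $g$ has opposite signs are
more than $h$ apart, hence $\omega(g,h)\leq1$. The first cosine coefficient of $g$
satisfies
\[
\alpha=\frac1\pi\int_{-\pi}^\pi g(x)\cos x\,dx\geq\frac4\pi\sin a>\frac2\pi .
\]
Let $f_r\in C^r$ be the function with mean zero for which $f_r^{(r)}=g$. Then
$f_r(x+\pi)=-f_r(x)$, and so
\[
E_1(f_r)=\|f_r\|\geq\alpha-2\sum_{k=3}^\infty k^{-r}\qquad(r\geq2).
\]
As $r\to\infty$, the right hand side tends to $\alpha$, while $K_r/2$ tends to
$2/\pi$. Thus \eqref{step} fails for all large $r$, and
$\liminf_r\gamma_r\geq2\pi/3$.
\end{proof}

\begin{remark}
We do not know the value of $\gamma_r$ for a fixed even $r$. Nor do we know whether
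Theorem~\ref{main} remains true when the error and the modulus of continuity are
both measured in $L_1$.
\end{remark}

\end{document}
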